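\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hk}{\hat{\kappa}}
\newcommand{\tk}{\tilde{\kappa}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A Subvector Anderson-Rubin Test That Attains the Power Bound with Many Instruments and Many Nuisance Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Hoekstra and Windmeijer (2026) compare the subvector Anderson-Rubin ($AR$) statistic, the smallest eigenvalue of a non-central Wishart matrix, with a critical value that depends on the second-smallest eigenvalue. They support its size by simulation, rank it first among tests that condition on one eigenvalue, and leave open how much power this restriction costs in large models. We derive the local asymptotic power bound for all size-correct tests based on the eigenvalues, allowing the numbers of instruments and nuisance parameters to grow at any rates. The bound has a closed form and collapses to the nominal level at an explicit identification threshold. Wherever it is nontrivial, it is attained by one simple test, which has exact size at every level and in every dimension, also when the error variance is estimated. The second-smallest-eigenvalue test attains the bound only under a much stronger condition, and its power can tend to zero while the bound is arbitrarily close to one. Without any identification condition, if some size-correct eigenvalue test is consistent, then so is ours once the noncentrality matrix is multiplied by any constant above two. Any constant above one suffices when the degree of overidentification is bounded.
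\end{abstract}

\noindent{\small\textbf{JEL Classification:} C12, C26.}

\noindent{\small\textbf{Keywords:} Instrumental Variables, Weak Instruments, Many Instruments, Subvector $AR$ Test, Power Bound.}

\section{Introduction}

In the homoskedastic linear instrumental variables model with $k$ instruments and $m_W$ endogenous regressors whose coefficients are not under test, the subvector $AR$ statistic is the smallest of $p=m_W+1$ eigenvalues. Chi-square critical values with $d=k-m_W$ degrees of freedom control size, but are conservative under weak identification (Guggenberger, Kleibergen, Mavroeidis and Chen, 2012). Guggenberger, Kleibergen and Mavroeidis (2019) (GKM) lower the critical value by letting it depend on the largest eigenvalue. Hoekstra and Windmeijer (2026) (HW) lower it further by evaluating the same function at the second-smallest eigenvalue.

HW state two theorems. The first asserts correct size for $d\le20$ and three significance levels, on numerical evidence. The second says that their test is the best one that conditions on a single eigenvalue, and is obtained by comparing the GKM function at the different eigenvalues. To assess what tests outside this class could achieve, GKM and HW compute numerical power bounds, for $m_W=1$ and for three designs with $m_W=2$ respectively. HW suggest that larger models may leave more room for improvement, and ask for a practical way to condition on more eigenvalues.

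We give a test whose size is proved for all $k$, $m_W$ and $\alpha$, and which is asymptotically optimal among \emph{all} size-correct tests based on the eigenvalues. The optimality is our main result. Let $\kappa_1\ge\dots\ge\kappa_p$ be the eigenvalues of the noncentrality matrix, so that $\kappa_p=0$ under the null, and set
\begin{equation}\label{eq:rho}
a=\sum_{j<p}\frac1{\kappa_j},\qquad b=d\sum_{j<p}\frac1{\kappa_j^2},\qquad
\rho=\left[(1-a)_+^2-b\right]_+^{1/2},
\end{equation}
where $y_+=\max(y,0)$. Whenever $\kappa_{p-1}/\sqrt d\to\infty$, the local power bound is that of a $\chi^2_d$ test with noncentrality $\rho\kappa_p$, however fast $k$ and $m_W$ grow. It is therefore nontrivial exactly when $a+\sqrt b$ stays below one, and our test attains it throughout that region. There the GKM and HW tests are asymptotically no better than the unconditional chi-square test. They attain the bound if and only if $\sqrt d\,a\to0$, and their local power tends to zero if $\sqrt d\,a\to\infty$. We also give a finite-sample power bound that holds for every parameter value.

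Several ingredients have predecessors. The conditional distribution behind our $p$-value underlies the full-vector conditional likelihood ratio test (Moreira, 2003; Kleibergen, 2007; Londschien, 2025), and eigenvalue inequalities are central to the size argument of GKM. In fixed dimensions, our likelihood ratio approximation corresponds to the classical ones reviewed by Muirhead (1978). The location of isolated eigenvalues of large information-plus-noise matrices, and the condition for their separation, are known from Capitaine (2014); the condition $a+\sqrt b<1$ is of this type. See also Hu, Song and Wu (2026) on least singular values of shifted Gaussian matrices. Eigenvalue likelihood ratios above and below such thresholds were obtained by Dharmawansa, Johnstone and Onatski (2014) and Johnstone and Onatski (2020) for a single spike. Here the nuisance part of the noncentrality matrix has unbounded rank and an arbitrary spectrum. Optimality cannot be read off from a monotone likelihood ratio, as that property fails for these eigenvalues (Matsuda, 2026).

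Section 2 sets out the model, defines the test and proves size control. Section 3 contains the power results and treats an estimated variance. Section 4 concludes. The longer proofs are in the Appendix.

\section{Finite Sample Analysis}

The model is that of GKM and HW,
\[
y=X\beta+W\gamma+\varepsilon,\qquad X=Z\Pi_X+V_X,\qquad W=Z\Pi_W+V_W,
\]
where $Z$ is a fixed $n\times k$ matrix of rank $k$ and the rows of $(\varepsilon,V_X,V_W)$ are i.i.d.\ normal with mean zero. We write $m=m_W\ge1$ for the number of columns of $W$, and assume $d=k-m\ge1$. The hypothesis is $H_0:\beta=\beta_0$, and $\alpha\in(0,1)$ is fixed. Let $y_0=y-X\beta_0$, and let $\Omega$ be the positive definite variance matrix of a row of $(y_0,W)$. Until Section \ref{sec:feas}, $\Omega$ is known.

Let $\hk_1\ge\dots\ge\hk_p$ be the eigenvalues of $(y_0,W)'P_Z(y_0,W)\Omega^{-1}$, where $P_Z=Z(Z'Z)^{-1}Z'$. The subvector $AR$ statistic is $\hk_p$. As shown by GKM, these are the eigenvalues of $\Xi'\Xi$, where $\Xi$ is $k\times p$ with mean $\M$ and independent unit-variance normal entries. Their distribution depends only on the eigenvalues $\kappa=(\kappa_1,\dots,\kappa_p)$ of $\M'\M$. Under $H_0$ we have $\kappa_p=0$, while $\kappa_1\ge\dots\ge\kappa_m\ge0$ are unrestricted.

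After rotating rows and columns we may use the following canonical form. Write $\Xi=(\Xi_W,z)$, where $z$ is the last column, and let $\xi$ contain the last $d$ entries of $z$. Then
\begin{equation}\label{eq:canon}
\E\,\Xi_{jj}=\mu_j:=\sqrt{\kappa_j}\quad(j\le m),\qquad \E\,\xi=\theta,\qquad\|\theta\|^2=\kappa_p,
\end{equation}
and all other means are zero.

An \emph{eigenvalue test} is a measurable function $\phi(\hk_1,\dots,\hk_p)\in[0,1]$. The power bound at $\kappa$ is
\[
\bar\pi(\kappa)=\sup\left\{\E_\kappa\phi:\ \phi\text{ is an eigenvalue test of size at most }\alpha\right\}.
\]
This is the class for which GKM and HW compute their bounds. It excludes procedures that use $X$ other than through $y_0$, such as the test of Kleibergen (2021).

\subsection{Conditioning on a Single Eigenvalue}

The unconditional test is $\phi_{\chi^2}=\mathbf 1[\hk_p>\chi^2_{d,1-\alpha}]$. Let $c(y)$ be the $1-\alpha$ quantile of the density proportional to $f_{\chi^2_d}(x)(y-x)^{1/2}$ on $[0,y]$. This is the function that GKM tabulate. Define
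\[
\phi_{c_j}=\mathbf 1[\hk_p>c(\hk_j)],\qquad j=1,\dots,m.
\]
GKM use $\phi_{c_1}$ and HW use $\phi_{c_{p-1}}$.

\subsection{Conditioning on All Eigenvalues}

Let $Q\sim\chi^2_d$ and $\zeta_1,\dots,\zeta_m\sim\mathcal N(0,1)$ be independent. For $w_1\ge\dots\ge w_m>x\ge0$, put
\begin{equation}\label{eq:H}
H(x;w)=\P\Big(Q>x\Big\{1+\sum_{j=1}^m\frac{\zeta_j^2}{w_j-x}\Big\}\Big),
\end{equation}
and put $H(x;w)=0$ for $x\ge w_m$. This function is continuous and nonincreasing in $x$, and nondecreasing in each $w_j$. Our $p$-value and test are
\[
\hat U=H(\hk_p;\hk_1,\dots,\hk_m),\qquad \phi^*=\mathbf 1[\hat U\le\alpha].
\]
No tables are needed. The value $\hat U$ is a tail probability of a linear combination of chi-square variables, and so is a one-dimensional integral for every $m$ (Imhof, 1961). For $d=2$ it equals $e^{-\hk_p/2}\prod_{j\le m}(1-\hk_p/\hk_j)^{1/2}$. Since $H(x;w)\le\P(Q>x)$, the test rejects whenever $\phi_{\chi^2}$ does.

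\subsection{Size Control}

\begin{thm}\label{thm:size}
For all $k>m_W\ge1$ and all $\alpha\in(0,1)$, the test $\phi^*$ has size exactly $\alpha$.
\end{thm}

\begin{proof}
Let $t_1\ge\dots\ge t_m$ be the eigenvalues of $\Xi_W'\Xi_W$. They are not observed, but by Cauchy interlacing
\begin{equation}\label{eq:inter}
\hk_j\ge t_j\ge\hk_{j+1},\qquad j=1,\dots,m.
\end{equation}
Let $z_1,\dots,z_m$ be the coordinates of $z$ along the left singular vectors of $\Xi_W$, and let $Q=\|z\|^2-\sum_jz_j^2$. For $0\le x<t_m$, we have $\hk_p>x$ if and only if the Schur complement
\begin{equation}\label{eq:schur}
\|z\|^2-x-\sum_{j}\frac{t_jz_j^2}{t_j-x}=Q-x\Big\{1+\sum_j\frac{z_j^2}{t_j-x}\Big\}
\end{equation}
is positive. Under $H_0$, $z$ is standard normal and independent of $\Xi_W$, so
\begin{equation}\label{eq:cond}
\P(\hk_p>x\mid\Xi_W)=H(x;t).
\end{equation}
Thus $H(\hk_p;t)$ is uniformly distributed. By \eqref{eq:inter}, $\hat U\ge H(\hk_p;t)$, and the size is at most $\alpha$. If $\kappa_m\to\infty$ with $k$ and $m$ fixed, then $t_m\to\infty$ in probability. Both $H(\cdot\,;t)$ and $H(\cdot\,;\hk_1,\dots,\hk_m)$ then converge uniformly to the $\chi^2_d$ survival function, so the rejection probability tends to $\alpha$.
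\end{proof}

\section{Asymptotic Power Comparisons}

\subsection{Concentration Parameters}

Limits are taken along arbitrary sequences of $(k,m,\kappa)$. Each of $d$ and $m$ may stay bounded or diverge at any rate. With $a$, $b$ and $\rho$ as in \eqref{eq:rho}, we consider the conditions
\[
\text{(A)}\quad \kappa_m/\sqrt d\to\infty,\qquad\qquad
\text{(B)}\quad \limsup\,(a+\sqrt b)<1 .
\]
Condition (A) says that each nuisance direction on its own is strong relative to the noise in a $\chi^2_d$ statistic. Condition (B) concerns their combined effect. For bounded $m$, (A) implies (B) and $\rho\to1$. If $\kappa_1=\dots=\kappa_m$, then $a+\sqrt b<1$ means $\kappa_m>m+\sqrt{dm}$.

Write $\pi_d(\nu)=\P(\chi^2_d(\nu)>\chi^2_{d,1-\alpha})$, where $\nu$ is the noncentrality. This tends to $\alpha$ if and only if $\nu/\sqrt d\to0$, and to one if and only if $\nu/\sqrt d\to\infty$. Local alternatives are thus those with $\kappa_p=O(\sqrt d)$. The ratio of the $\chi^2_d(\nu)$ and $\chi^2_d$ densities at $y$ is $e^{-\nu/2}h(\nu y)$, where
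\[
h(y)=\sum_{i\ge0}\frac{(y/4)^i}{i!\,(d/2)_i}.
\]

\subsection{Power Bound}

The next proposition shows that the $p$ eigenvalues together carry the same local information about $\kappa_p$ as one non-central chi-square variable. Put
\[
\bar x=d(1-a),\qquad \hat T=d+(\hk_p-\bar x)/\rho .
\]
Let $\P_0$ be the distribution at $(\kappa_1,\dots,\kappa_m,0)$, and let $\ell$ be the likelihood ratio of $(\hk_1,\dots,\hk_p)$ at $\kappa$ relative to $\P_0$.

\begin{prop}\label{prop:lr}
Assume (A), (B) and $\kappa_p=O(\sqrt d)$. Then $\E_0\ell^2=O(1)$,
\[
\ell=e^{-\rho\kappa_p/2}h(\rho\kappa_p\hat T)+o_{\P_0}(1),
\]
and $\sup_y|\P_\kappa(\hat T\le y)-\P(\chi^2_d(\rho\kappa_p)\le y)|\to0$.
\end{prop}

\begin{proof}
See Appendix \ref{app:lr}.
\end{proof}

The statistic $\hat T$ involves the unknown $a$ and $\rho$. The test $\phi^*$ adjusts for both automatically, which gives the main result.

\begin{thm}\label{thm:main}
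Assume (A).
\begin{enumerate}
\item[(i)] If $\kappa_p=O(\sqrt d)$, then $\bar\pi(\kappa)=\pi_d(\rho\kappa_p)+o(1)$. In particular, $\bar\pi(\kappa)\to\alpha$ if $\liminf(a+\sqrt b)\ge1$.
\item[(ii)] If (B) holds, then for every sequence $\kappa_p\in[0,\kappa_m]$,
\[
\E_\kappa\phi^*=\pi_d(\rho\kappa_p)+o(1)=\bar\pi(\kappa)+o(1).
\]
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Under (A) and (B), therefore, $\phi^*$ is asymptotically similar and asymptotically uniformly most powerful among eigenvalue tests. The upper bound in the proof uses the size constraint only at $\P_0$, so it also applies to tests that know $\kappa_1,\dots,\kappa_m$. Part (i) shows that (B) is the exact threshold for nontrivial local power.

\subsection{Comparison with Conditioning on a Single Eigenvalue}

\begin{thm}\label{thm:hw}
Assume (A), (B) and $\kappa_p=O(\sqrt d)$. With probability tending to one, the tests $\phi_{c_1},\dots,\phi_{c_{p-1}}$ all coincide with $\phi_{\chi^2}$. Their rejection probability is
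\begin{equation}\label{eq:hw}
\P\left(d(1-a)+\rho\{\chi^2_d(\rho\kappa_p)-d\}>\chi^2_{d,1-\alpha}\right)+o(1).
\end{equation}
It equals $\bar\pi(\kappa)+o(1)$ if and only if $\sqrt d\,a\to0$, and it tends to zero if $\sqrt d\,a\to\infty$.
\end{thm}

\begin{proof}
See Appendix \ref{app:hw}.
\end{proof}

Each nuisance direction pulls $\hk_p$ down by about $d/\kappa_j$. A critical value based on the GKM function corrects for one such term, whereas it is their sum $da$ that matters.

Two examples at the 5\% level, with $m\to\infty$, show the size of the loss. First let $d=1$, $\kappa_1=\dots=\kappa_m=2m$ and $\kappa_p=16$, so that $\rho=1/2$. The limiting power is $0.81$ for $\phi^*$ and $0.52$ for $\phi_{c_{p-1}}$. Next let $k=2m$, $\kappa_1=\dots=\kappa_m=4m$ and $\kappa_p=C\sqrt m$, so that $\rho^2=1/2$. The limiting power of $\phi^*$ is $\Phi(C/2-1.645)$, with $\Phi$ the standard normal distribution function. This is $0.99$ at $C=8$, while the power of $\phi_{c_{p-1}}$ tends to zero for every $C$.

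\subsection{Power without Identification Conditions}

The next result uses neither (A) nor (B), and is not confined to local alternatives.

\begin{thm}\label{thm:global}
(i) Let $\kappa_p>0$ and $D=\max\{\sum_{j\le p}\kappa_j^{-1},\,(d-1)\sum_{j\le p}\kappa_j^{-2}\}$. For all $k$, $m_W$ and $\alpha$,
\[
\bar\pi(\kappa)\le\min\left\{\pi_d(\kappa_p),\ 1-(1-\alpha)^2(1-1/D)\right\}.
\]
(ii) Along any sequence with $\bar\pi(\kappa)\to1$, we have $\E_{C\kappa}\phi^*\to1$ for every constant $C>2$. If $d$ is bounded, or if $m/d\to0$, this holds for every $C>1$.
\end{thm}

\begin{proof}
Part (i) is proved in Appendix \ref{app:global}. If $\bar\pi(\kappa)\to1$, it gives $\kappa_p/\sqrt d\to\infty$, hence (A), and $\limsup D\le1$. As $a\le D$ and $b\le D+a/\kappa_m$, both $a$ and $b$ have upper limit at most one. Replacing $\kappa$ by $C\kappa$ divides $a+\sqrt b$ by $C$. So (B) holds at $C\kappa$ when $C>2$, and Theorem \ref{thm:main}(ii) applies. If $d$ is bounded, then $b\le da/\kappa_m\to0$. If $m/d\to0$, then $a\le(mb/d)^{1/2}\to0$. In either case $C>1$ is enough.
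\end{proof}

\subsection{Feasible $AR$ Test}\label{sec:feas}

Let $N=n-k\ge p$, and let $\tk_1\ge\dots\ge\tk_p$ be the eigenvalues obtained when $\Omega$ is replaced by $(y_0,W)'(I_n-P_Z)(y_0,W)/N$. With a further independent variable $\tilde Q\sim\chi^2_{N-m}$, define
\[
H_N(x;w)=\P\Big(Q>x\Big\{\frac{\tilde Q}N+\sum_{j=1}^m\frac{1+w_j/N}{w_j-x}\,\zeta_j^2\Big\}\Big)
\]
for $x<w_m$, and $H_N(x;w)=0$ otherwise. The feasible test is $\phi^*_f=\mathbf 1[H_N(\tk_p;\tk_1,\dots,\tk_m)\le\alpha]$.

\begin{thm}\label{thm:feas}
The test $\phi_f^*$ has size exactly $\alpha$ for all $k>m_W\ge1$, $N\ge p$ and $\alpha\in(0,1)$. No test of size at most $\alpha$ based on $\tk_1,\dots,\tk_p$ has power above $\bar\pi(\kappa)$. If $k^2/N\to0$, Theorem \ref{thm:main}(ii) holds for $\phi_f^*$.
\end{thm}

\begin{proof}
See Appendix \ref{app:feas}.
\end{proof}

\section{Concluding Remarks}

Conditioning on all eigenvalues costs one numerical integral. It gives exact size in every dimension and, under (A), the highest attainable local power wherever nontrivial local power is possible. Evaluating the GKM function at a single eigenvalue is first-order efficient only when $\sqrt d\sum_{j<p}\kappa_j^{-1}$ is negligible.

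Some questions remain. We do not claim that $\phi^*$ dominates $\phi_{c_{p-1}}$ in finite samples, and we neither use nor prove the size claim for the latter. When (A) fails, our only power guarantee relative to the bound is Theorem \ref{thm:global}. We expect that any $C>1$ suffices in its part (ii) in general, but have proved this only in the two cases stated. All results assume normal, homoskedastic errors.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use the canonical form \eqref{eq:canon}, write $\lambda=\kappa_p$, and let $\P_\lambda$ denote the distribution for given $\kappa_1,\dots,\kappa_m$. The law of $\Xi_W$, and hence of $t$, does not depend on $\lambda$. Put $s=\sqrt{\hk_p}$. Let $u$ and $v$ be unit vectors with $\Xi v=su$ and $\Xi'u=sv$, which are almost surely unique up to a common sign. Let $u_0$ contain the last $d$ entries of $u$.

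For $y\ge0$, $h(y)=\E\exp(\sqrt y\,e_1)$, where $e$ is uniform on the unit sphere of $\mathbb R^d$, and $h(y)\le e^{y/(2d)}$. Averaging over the direction of $\theta$ shows that the likelihood ratio of the eigenvalues is
\begin{equation}\label{eq:L}
\ell_\lambda=\E_0(L_\lambda\mid\hk),\qquad L_\lambda=e^{-\lambda/2}h(\lambda\|\xi\|^2),\qquad \E_0L_\lambda^2=h(\lambda^2)\le e^{\lambda^2/(2d)}.
\end{equation}
We use the Gaussian Poincar\'e inequality, $\operatorname{var}f\le\E\|\nabla f\|^2$ for a locally Lipschitz function of independent unit-variance normal variables. Since $\|\nabla\hk_p\|^2=4\hk_p$, and $\hk_p\le Q$ by \eqref{eq:schur},
\begin{equation}\label{eq:var}
\E_\lambda\hk_p\le d+\lambda,\qquad\operatorname{var}_\lambda\hk_p\le4(d+\lambda).
\end{equation}
It suffices to prove each limit statement along a subsequence of any given subsequence. Under (A) and (B) we may therefore assume that $a$ and $b$ converge, that $d$ is constant or diverges, and that $a+\sqrt b\le1-\eta$ for a fixed $\eta>0$. Then $\rho\ge\eta$.

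\subsection{Proof of Proposition \ref{prop:lr}}\label{app:lr}

Lemma \ref{lem:gordon} separates $\hk_p$ from the other eigenvalues. Lemma \ref{lem:ode} gives differential equations for the likelihood ratio weighted by $v_p^2$. Lemma \ref{lem:loc} shows that this weight is nearly constant.

\begin{lem}\label{lem:gordon}
Assume (A) and (B), and let $\omega/\sqrt d\to\infty$ and $\omega/\kappa_m\to0$. If $\lambda\ge2\omega$, then under $\P_\lambda$,
\[
\hk_p\ge\bar x+\rho^2\omega-o_P(\omega).
\]
The same lower bound holds for $t_m$ under every $\P_\lambda$, $\lambda\ge0$.
\end{lem}

\begin{proof}
Take $\M$ diagonal with $\mu_p=\sqrt\lambda$. In this proof sums run over $j\le p$ unless indicated. Gordon's min-max inequality (Gordon, 1988; see Thrampoulidis, Oymak and Hassibi, 2015) gives, for every real $y$,
\[
\P(s+g_0\ge y)\ge\P\Big(\min_{\|w\|=1}\{\|\M w+g\|+f'w\}\ge y\Big),
\]
where $g_0\in\mathbb R$, $g\in\mathbb R^k$ and $f\in\mathbb R^p$ are standard normal, and independent of each other and of $\Xi$. For a unit vector $w$, set $\tilde w_j=w_j+\mu_jg_j/(\kappa_j-\omega)$ and $r^2=\sum(\kappa_j-\omega)\tilde w_j^2$. Completing the square and applying Cauchy-Schwarz,
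\[
\|\M w+g\|^2=r^2+S_1,\qquad f'w\ge-r\sqrt{S_2}-S_3,
\]
where
\[
S_1=\sum_{j>p}g_j^2+\omega\Big(1-\sum\frac{g_j^2}{\kappa_j-\omega}\Big),\qquad
S_2=\sum\frac{f_j^2}{\kappa_j-\omega},\qquad S_3=\sum\frac{\mu_jg_jf_j}{\kappa_j-\omega}.
\]
If $S_1\ge0$ and $S_2\le1$, then $\sqrt{r^2+S_1}\ge r\sqrt{S_2}+\sqrt{S_1(1-S_2)}$. The minimum is then at least $\sqrt{S_1(1-S_2)}-S_3$.

Since $\omega b/d\le a\omega/\kappa_m\to0$, we have
\[
a_*:=\sum\frac1{\kappa_j-\omega}=a+(1+o(1))\frac{\omega b}d+O(1/\omega)=a+o(1).
\]
Also, $(d+\omega)\sum(\kappa_j-\omega)^{-2}$ and $\sum\kappa_j(\kappa_j-\omega)^{-2}$ are bounded. By Chebyshev's inequality, $S_3=O_P(1)$,
\[
S_1=d-1+\omega(1-a_*)+O_P(\sqrt{d+\omega}),\qquad S_2=a_*+O_P(1/\sqrt{d+\omega}).
\]
So $S_1\ge0$ and $S_2\le1$ with probability tending to one, and
\[
\hk_p\ge(1-a_*)\{d-1+\omega(1-a_*)\}-O_P(\sqrt{d+\omega})=\bar x+\{(1-a)^2-b\}\omega-o_P(\omega).
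\]
The last claim follows because $t_m\ge\hk_p$ under $\P_{2\omega}$ and the law of $t_m$ is free of $\lambda$.
\end{proof}

Fix the eigenvalues $\hk$. For $r=\|\theta\|<\mu_m$ and a function $f$ of $\Xi$, define
\[
[f]=\varpi(r)\,\E_0\big(fe^{\theta'\xi}\mid\hk\big),\qquad\varpi(r)=\prod_{j\le m}(1-r^2/\kappa_j)^{1/2}.
\]
Put $F=[1]$, $A=[v_p^2]$ and
\[
E_1=\sum_{j\le m}\frac{[v_j^2]}{\kappa_j-r^2},\qquad E_2=\sum_{j\le m}\frac{\mu_j[u_jv_j]}{\kappa_j-r^2}.
\]
As $u$ and $v$ are unit vectors,
\begin{equation}\label{eq:E}
0\le E_1\le\frac F{\kappa_m-r^2},\qquad|E_2|\le\frac{\mu_mF}{\kappa_m-r^2}.
\end{equation}

\begin{lem}\label{lem:ode}
As functions of $\theta$,
\[
\nabla A=s[u_0v_p]-\theta E_1,\qquad\operatorname{div}[u_0v_p]=sA-E_2 .
\]
\end{lem}

\begin{proof}
Up to a factor not depending on $f$, $[f]$ is the integral of $fe^{\tau}$ with respect to the rotation-invariant measure on the matrices with the given singular values, where $\tau=\sum_{j\le m}\mu_j\Xi_{jj}+\theta'\xi$. If $\mathcal D$ is a linear combination of derivatives along row or column rotations, invariance gives
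\begin{equation}\label{eq:ibp}
[f\,\mathcal D\tau]=-[\mathcal Df].
\end{equation}
For $j\le m$, let $C_j$ be the derivative along the column rotation with $C_j\Xi_{\cdot j}=\Xi_{\cdot p}$ and $C_j\Xi_{\cdot p}=-\Xi_{\cdot j}$. It acts in the same way on $(v_j,v_p)$ and leaves $u$ unchanged. For $i\le d$, let $R_{ji}$ be the corresponding derivative for rows $j$ and $m+i$. It acts on $(u_j,u_{m+i})$ and leaves $v$ unchanged. With $\xi_j$ the last $d$ entries of column $j$,
\[
C_j\tau=\mu_j\Xi_{jp}-\theta'\xi_j,\qquad R_{ji}\tau=\mu_j\xi_{ji}-\theta_i\Xi_{jp}.
\]
Hence $\mathcal D=\mu_jC_j+\sum_i\theta_iR_{ji}$ satisfies $\mathcal D\tau=(\kappa_j-r^2)\Xi_{jp}$, and \eqref{eq:ibp} yields
\[
[\Xi_{jp}u_jv_p]=\frac{\mu_j[u_jv_j]-\theta'[u_0v_p]}{\kappa_j-r^2},\qquad
[\Xi_{jp}v_jv_p]=\frac{\mu_j[v_j^2-v_p^2]}{\kappa_j-r^2}.
\]
Applying \eqref{eq:ibp} with $R_{ji}$ and $f=v_jv_p$ gives
\[
[\xi_jv_jv_p]=\frac\theta{\mu_j}[\Xi_{jp}v_jv_p]=\theta\,\frac{[v_j^2-v_p^2]}{\kappa_j-r^2}.
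\]
The singular vector equations include
\[
\xi v_p+\sum_{j\le m}\xi_jv_j=su_0,\qquad\xi'u_0+\sum_{j\le m}\Xi_{jp}u_j=sv_p.
\]
Multiply both by $v_p$, apply $[\,\cdot\,]$ and substitute. With $a_r=\sum_{j\le m}(\kappa_j-r^2)^{-1}$, the result is
\[
[(\xi-a_r\theta)v_p^2]=s[u_0v_p]-\theta E_1,\qquad[(\xi-a_r\theta)'u_0v_p]=sA-E_2 .
\]
The lemma follows because $\nabla[f]=[(\xi-a_r\theta)f]$.
\end{proof}

From now on $\omega=(\sqrt d\,\kappa_m)^{1/2}$, which satisfies the conditions of Lemma \ref{lem:gordon} under (A).

\begin{lem}\label{lem:loc}
Assume (A) and (B), and let $q=\E_0v_p^2$. Then $\liminf q>0$. Under $\P_0$, $\hk_p=\bar x+O_P(\sqrt d)$ and $v_p^2-q\to0$ in $L^2$.
\end{lem}

\begin{proof}
Let $\Delta=\E_0\hk_p-\bar x$. Take the divergence of the first identity in Lemma \ref{lem:ode} at $\theta=0$ and use the second. This gives
\[
\E_0\{(\|\xi\|^2-da-\hk_p)v_p^2\mid\hk\}=-sE_2-dE_1 .
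\]
By \eqref{eq:E} and \eqref{eq:var}, it follows that
\[
|\E_0\{(\hk_p-\bar x)v_p^2\}|\le\sqrt{2d}+\sqrt d/\mu_m+d/\kappa_m=O(\sqrt d).
\]
Since $\operatorname{var}_0\hk_p\le4d$,
\begin{equation}\label{eq:q1}
q|\Delta|=O(\sqrt d).
\end{equation}

Next draw $\Xi$ from $\P_0$ and add to $\xi$ a vector $\theta$ with $\|\theta\|^2=2\omega$. Using $v$ as a trial vector, the new smallest eigenvalue is at most $\hk_p+2s\theta'u_0v_p+2\omega v_p^2$. The middle term has mean zero, by changing the sign of the last $d$ rows. Thus $\E_{2\omega}\hk_p\le\E_0\hk_p+2\omega q$. By Lemma \ref{lem:gordon} and \eqref{eq:var}, $\E_{2\omega}\hk_p\ge\bar x+\rho^2\omega-o(\omega)$. Therefore
\begin{equation}\label{eq:q2}
2q\ge\eta^2-\Delta/\omega-o(1).
\end{equation}

Along any sequence with $\Delta\le\eta^2\omega/2$, \eqref{eq:q2} gives $\liminf q\ge\eta^2/4$, and \eqref{eq:q1} then gives $\Delta=O(\sqrt d)$. Suppose that $\Delta>\eta^2\omega/2$ along a subsequence. Multiply $\kappa_1,\dots,\kappa_m$ by $\sigma\ge1$, keeping $\omega$ unchanged. The resulting $\Delta$ is continuous in $\sigma$, and is at most $da/\sigma$ by \eqref{eq:var}. So $\sigma$ can be chosen to make it equal to $\eta^2\omega/2$. The rescaled sequence satisfies all the conditions used above, with the same $\eta$ and $\omega$. Hence $\omega=O(\sqrt d)$, a contradiction. This proves $\liminf q>0$ and $\hk_p=\bar x+O_P(\sqrt d)$.

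Finally, let $\Gamma=\sqrt{\hk_m}-s$. As $\hk_m\ge t_m$, Lemma \ref{lem:gordon} shows that $\Gamma\to\infty$ in probability. The gap $\Gamma$ is 2-Lipschitz in $\Xi$, and first-order perturbation of a singular vector gives $\|\nabla v_p^2\|\le2/\Gamma$. So $v_p^2\min(1,\Gamma/K)$ is $(4/K)$-Lipschitz and has variance at most $16/K^2$. It equals the bounded variable $v_p^2$ with probability tending to one. Since $K$ is arbitrary, $\operatorname{var}_0v_p^2\to0$.
\end{proof}

We now prove the proposition. Let $\lambda=O(\sqrt d)$, fix $K$, and let $\mathcal G$ be the event $|\hk_p-\bar x|\le K\sqrt d$. Define
\[
\cH(r)=h(r^2\hk_p),\qquad\Lambda_\lambda=e^{-\lambda/2}\cH(\sqrt\lambda)/\varpi(\sqrt\lambda).
\]

\medskip\noindent\emph{Step 1: the form of $\Lambda_\lambda$.} We claim that, uniformly on $\mathcal G$ and over bounded $\lambda/\sqrt d$,
\begin{equation}\label{eq:Lam}
\log\Lambda_\lambda=-\rho\lambda/2+\log h(\rho\lambda\hat T)+o(1)=O(1).
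\end{equation}
In all cases $-\log\varpi(\sqrt\lambda)=\lambda a/2+\lambda^2b/(4d)+o(1)$. If $d$ is constant, then $b\to0$, $\rho=1-a+o(1)$ and $\rho\hat T=\hk_p+o(1)$, which gives \eqref{eq:Lam}.

If $d\to\infty$, write $h(y)=e^{y/(2d)}\,\E\prod_{0\le i<J}(1+2i/d)^{-1}$, with $J$ Poisson with mean $y/(2d)$. For $0\le y=O(d^{3/2})$, the logarithm of the product is $-y^2/(4d^3)+o_P(1)$. By bounded convergence, $\log h(y)=y/(2d)-y^2/(4d^3)+o(1)$. Both expressions in \eqref{eq:Lam} then equal
\begin{equation}\label{eq:lan}
\frac{\lambda(\hk_p-\bar x)}{2d}-\frac{\rho^2\lambda^2}{4d}+o(1).
\end{equation}

\medskip\noindent\emph{Step 2: comparison of $\ell_\lambda$ with $\Lambda_\lambda$.} By invariance under orthogonal transformations of the last $d$ rows, $F$, $A$, $E_1$ and $E_2$ depend on $\theta$ only through $r$. Likewise $[u_0v_p]=B(r)\theta/r$, with $B(0)=0$. With dots denoting derivatives in $r$, Lemma \ref{lem:ode} reads
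\[
\dot A=sB-rE_1,\qquad\frac{\partial}{\partial r}(r^{d-1}B)=r^{d-1}(sA-E_2).
\]
The function $\cH$ is increasing and satisfies $\frac{\partial}{\partial r}(r^{d-1}\dot\cH)=s^2r^{d-1}\cH$, so $0\le\dot\cH\le s^2r\cH/d$. The function $V=r^{d-1}(sB\cH-A\dot\cH)$ vanishes at zero, and
\[
\dot V=r^{d-1}(rE_1\dot\cH-sE_2\cH),\qquad\frac{\partial}{\partial r}\frac A\cH=\frac V{r^{d-1}\cH^2}-\frac{rE_1}\cH .
\]
On $\mathcal G$ we have $s^2=O(d)$. Using \eqref{eq:E} and the monotonicity of $\cH$, we obtain for $r^2\le\lambda$ and a constant $C$,
\[
\Big|\frac{\partial}{\partial r}\frac A\cH\Big|\le\frac{C\sqrt d}{\mu_m}\,r^{1-d}\int_0^r\sigma^{d-1}\frac{F(\sigma)}{\cH(\sigma)}\,\mathrm d\sigma+\frac{Cr}{\kappa_m}\frac{F(r)}{\cH(r)} .
\]
Now $F(r)/\cH(r)=\ell_{r^2}/\Lambda_{r^2}$. Its $\P_0$-expectation over $\mathcal G$ is bounded, by \eqref{eq:Lam}. Also, $A/\cH$ at $r=\sqrt\lambda$ equals $\E_0(v_p^2L_\lambda\mid\hk)/\Lambda_\lambda$. Taking expectations and integrating over $r$,
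\[
\E_0\left\{\mathbf 1_{\mathcal G}\left|\frac{\E_0(v_p^2L_\lambda\mid\hk)}{\Lambda_\lambda}-\E_0(v_p^2\mid\hk)\right|\right\}
=O\Big(\frac\lambda{\sqrt d\,\mu_m}+\frac\lambda{\kappa_m}\Big)\to0 .
\]
By Lemma \ref{lem:loc}, \eqref{eq:L} and Cauchy-Schwarz, $v_p^2$ can be replaced by $q$ in both places. Since $\liminf q>0$, we get $\E_0\{\mathbf 1_{\mathcal G}|\ell_\lambda-\Lambda_\lambda|\}\to0$. As $K$ is arbitrary, Lemma \ref{lem:loc} and \eqref{eq:Lam} give the stated expansion of $\ell_\lambda$. The bound on $\E_0\ell_\lambda^2$ follows from \eqref{eq:L}.

\medskip\noindent\emph{Step 3: the law of $\hat T$.} Under $\P_0$, $(\hat T-d)/\sqrt{2d}$ is tight. The ratios $\ell_\lambda$ are uniformly integrable with mean one, so their weak limits have mean one.

Suppose that $d$ is constant, and let $T\ge0$ be a subsequential limit of $\hat T$. Taking $\lambda=\nu/\rho$ gives $\E h(\nu T)=e^{\nu/2}$ for all $\nu>0$. Comparing coefficients shows that $T$ has the moments of $\chi^2_d$, and hence that distribution. Suppose instead that $d\to\infty$, and let $T$ be a subsequential limit of $(\hat T-d)/\sqrt{2d}$. Taking $\lambda=\nu\sqrt{2d}/\rho$ in \eqref{eq:lan} gives $\E e^{\nu T}=e^{\nu^2/2}$ for all $\nu>0$, so $T$ is standard normal.

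This proves the last claim for $\lambda=0$. For other $\lambda$ it follows from $\P_\lambda(\hat T\le y)=\E_0(\ell_\lambda\mathbf 1[\hat T\le y])$, the expansion of $\ell_\lambda$ and uniform integrability. Convergence is uniform in $y$ because the limit laws are continuous. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

We first show that the function used to compute $\hat U$ estimates the unconditional null survival function of $\hk_p$.

\begin{lem}\label{lem:H}
Assume (A) and (B). For every $K$,
\[
\sup_{x,w}|H(x;w)-\P_0(\hk_p>x)|\to0
\]
in probability. The supremum is over $0\le x\le\bar x+K\sqrt d$ and all $w$ with $t_j\le w_j\le t_{j-1}$, where $t_0=\infty$.
\end{lem}

\begin{proof}
We have $H(x;t)\le H(x;w)\le H(x;\infty,t_1,\dots,t_{m-1})$. The two outer terms differ only through the summand $x\zeta_m^2/(t_m-x)$ in \eqref{eq:H}. By Lemma \ref{lem:gordon}, $x/(t_m-x)=O_P(d/\omega)=o_P(\sqrt d)$, uniformly in $x$. The $\chi^2_d$ probability of an interval of length $o(\sqrt d)$ tends to zero uniformly in its position. It therefore suffices to treat $w=t$.

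Work under $\P_0$. By Proposition \ref{prop:lr}, $s-\sqrt{\bar x}$ has a continuous limit law. In view of \eqref{eq:cond}, it is enough to show that its conditional law given $\Xi_W$ converges in probability to the same limit. This follows if
\[
f(\Xi_W)=\E_0\{\psi(s-\sqrt{\bar x})\mid\Xi_W\}
\]
has vanishing variance for each bounded smooth $\psi$ with derivative $|\dot\psi|\le1$.

Write the singular value decomposition $\Xi_W=\sum_j\sqrt{t_j}\,e_jo_j'$, and let $v_W=(v_1,\dots,v_m)'$. Then $\nabla f=\E_0(\dot\psi\,uv_W'\mid\Xi_W)$. Changing the sign of $z_j=e_j'z$ preserves the law of $z$ and the value of $s$. It changes the signs of $e_j'u$ and $o_j'v_W$, and of no other coordinate in these bases. Hence
\[
\nabla f=\sum_j\E_0\{\dot\psi\,(e_j'u)(o_j'v_W)\mid\Xi_W\}\,e_jo_j' .
\]
By Cauchy-Schwarz and $\|v_W\|\le1$, $\|\nabla f\|^2\le\max_j\E_0\{(e_j'u)^2\mid\Xi_W\}$.

The equation $\Xi\Xi'u=\hk_pu$ gives $(t_j-\hk_p)e_j'u=-sv_pz_j$. So for every $\delta>0$,
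\[
\|\nabla f\|^2\le\delta^2+\P_0\{s/(t_m-\hk_p)>\delta\mid\Xi_W\}.
\]
By Lemmas \ref{lem:gordon} and \ref{lem:loc}, $s/(t_m-\hk_p)=O_P(\sqrt d/\omega)\to0$. Thus $\E\|\nabla f\|^2\to0$, and the Poincar\'e inequality completes the proof.
\end{proof}

\noindent\emph{Power of $\phi^*$ under (B).} By \eqref{eq:inter}, Lemma \ref{lem:H} applies to $w=(\hk_1,\dots,\hk_m)$ under every $\P_\lambda$. If $\lambda=O(\sqrt d)$, Proposition \ref{prop:lr} shows that $\hat U$ differs by $o_P(1)$ from the $\chi^2_d$ survival function evaluated at $\hat T$. Hence $\E_\lambda\phi^*=\pi_d(\rho\lambda)+o(1)$.

If $\lambda/\sqrt d\to\infty$, apply Lemma \ref{lem:gordon} with $\min(\lambda/2,\omega)$ in place of $\omega$. For each $K$, we get $\hk_p\ge\bar x+K\sqrt d$ with probability tending to one. Then $\hat U\le\P_0(\hk_p>\bar x+K\sqrt d)+o_P(1)$. As $K$ is arbitrary, $\hat U\to0$ in probability. So $\E_\lambda\phi^*$, $\bar\pi(\kappa)$ and $\pi_d(\rho\lambda)$ all tend to one.

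\medskip\noindent\emph{The bound under (B).} Let $\lambda=O(\sqrt d)$ and $y=e^{-\rho\lambda/2}h(\rho\lambda\chi^2_{d,1-\alpha})$. By Proposition \ref{prop:lr}, every eigenvalue test with $\E_0\phi\le\alpha$ satisfies
\begin{equation}\label{eq:np}
\E_\lambda\phi\le y\alpha+\E_0(\ell_\lambda-y)_+=\pi_d(\rho\lambda)+o(1).
\end{equation}
Together with Theorem \ref{thm:size}, this proves (ii), and also (i) when (B) holds.

\medskip\noindent\emph{The bound when $\liminf(a+\sqrt b)\ge1$.} Here $\rho\to0$. As $\bar\pi\ge\alpha$, we need to show that $\limsup\bar\pi(\kappa)\le\alpha$ for $\lambda=O(\sqrt d)$.

For $m'\le m$, delete rows and columns $m'+1,\dots,m$ of $\Xi$. This leaves a model with the same $d$ and $\lambda$, and with nuisance parameters $\kappa_1,\dots,\kappa_{m'}$. The eigenvalues of the full model can be simulated from those of the smaller one without knowing $\lambda$. Indeed, the two off-diagonal blocks that were deleted are independent standard normal matrices. By their rotation invariance, the law of $\hk$ is unchanged if the retained block is replaced by the rectangular diagonal matrix of its singular values. So each test in the full model has the same rejection probabilities, at $0$ and at $\lambda$, as some eigenvalue test in the smaller model.

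Increasing $m'$ by one raises $a+\sqrt b$ by at most $(1+\sqrt d)/\kappa_m\to0$. For fixed $\delta\in(0,1)$, we can therefore choose $m'$ so that $a+\sqrt b\to1-\delta$ in the smaller model. That model satisfies (A) and (B), and has
\[
\rho^2=(1-a-\sqrt b)(1-a+\sqrt b)\le2\delta+o(1).
\]
By \eqref{eq:np}, $\bar\pi(\kappa)\le\pi_d(\sqrt{2\delta}\,\lambda)+o(1)$. Let $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:hw}}\label{app:hw}

Write $c_\infty=\chi^2_{d,1-\alpha}$. The weight $(y-x)_+^{1/2}$ is nonincreasing in $x$, so $c(y)\le c_\infty$. We show that for every $\delta>0$ there is a $K$ such that, for all $d$ and $y$,
\begin{equation}\label{eq:c}
c(y)\ge\min\{c_\infty-\delta\sqrt d,\ y-K\sqrt d\}.
\end{equation}
As $(y-d)/\sqrt d\to\infty$, the weight $\{(y-Q)_+/(y-d)\}^{1/2}$ tends to one in $L^1$, uniformly in $d$. So there is a $K_0>0$ with $c(y)\ge c_\infty-\delta\sqrt d$ for all $y\ge y_*:=d+K_0\sqrt d$.

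Now let $y\le y_*$. Under the GKM density, $r=y-x$ has density proportional to $r^{1/2}e^{r/2}(y-r)^{d/2-1}$ on $[0,y]$. For $d\ge2$ this family has a monotone likelihood ratio in $y$, so $y-c(y)\le y_*-c(y_*)=O(\sqrt d)$. For $d=1$ we simply have $y-c(y)\le y_*=1+K_0$. This proves \eqref{eq:c}.

By Lemma \ref{lem:gordon} and Proposition \ref{prop:lr}, $(\hk_m-\hk_p)/\sqrt d\to\infty$ in probability. Outside an event of vanishing probability, some $\phi_{c_j}$ can thus differ from $\phi_{\chi^2}$ only if $c_\infty-\delta\sqrt d<\hk_p\le c_\infty$. Proposition \ref{prop:lr}, with $\delta\to0$, gives the first claim and \eqref{eq:hw}.

In \eqref{eq:hw}, the variable $\chi^2_d(\rho\lambda)$ is compared with $d+(c_\infty-d+da)/\rho$. If $\sqrt d\,a\to\infty$, this exceeds $d$ by a diverging multiple of $\sqrt d$, and the probability tends to zero. If $\sqrt d\,a$ is bounded, then $b\le da/\kappa_m\to0$, and the threshold equals $c_\infty/(1-a)+o(\sqrt d)$. Since $c_\infty$ is of exact order $d$, this is $c_\infty+o(\sqrt d)$ if and only if $\sqrt d\,a\to0$. Comparison with Theorem \ref{thm:main}(i) completes the proof. \qed

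\subsection{Proof of Theorem \ref{thm:global}(i)}\label{app:global}

Let $\phi$ be an eigenvalue test of size at most $\alpha$. By \eqref{eq:L} and the Neyman-Pearson lemma, $\E_\lambda\phi=\E_0(\phi L_\lambda)\le\pi_d(\lambda)$.

For the other bound we use the second moment method, as applied to spiked models by Perry, Wein, Bandeira and Moitra (2018), but with complex shifts of the mean. Primes denote transposition without conjugation. For a complex $k\times p$ matrix $M$, let
\[
\Psi(M)=(2\pi)^{-kp/2}\int(1-\phi)\exp\{-\tfrac12\tr(\Xi-M)'(\Xi-M)\}\,\mathrm d\Xi .
\]
This function is entire. On real matrices it is invariant under orthogonal transformations of rows and columns. Each homogeneous term of its Taylor series is therefore a polynomial in $\tr(M'M)^i$, $i\le p$, and this identity extends to complex $M$. So $\Psi(M)$ depends only on the eigenvalues of $M'M$. If these are real and nonnegative and include zero, then $\Psi(M)$ is a null acceptance probability, and $\Psi(M)\ge1-\alpha$.

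Let $\M$ consist of $M_1=\operatorname{diag}(\mu_1,\dots,\mu_p)$, with $\mu_p=\sqrt{\kappa_p}$, followed by $d-1$ zero rows. Let $S$ be a bounded random complex matrix for which $\M+S$ always has the property just described, and let $\tilde S$ be an independent copy. Then
\[
1-\alpha\le\E_S\Psi(\M+S)=\E_\kappa\Big[(1-\phi)\,\E_S\exp\{\tr S'(\Xi-\M)-\tfrac12\tr S'S\}\Big].
\]
By Cauchy-Schwarz, with a bar denoting conjugation,
\begin{equation}\label{eq:cs}
(1-\alpha)^2\le(1-\E_\kappa\phi)\;\E\exp(\tr\bar S'\tilde S).
\end{equation}
The claim is trivial for $D\le1$. For $D>1$ it suffices to choose $S$ so that the last factor is at most $(1-1/D)^{-1}$. Sums below run over $j\le p$.

Suppose first that $D=\sum\kappa_j^{-1}$. Let $w_j=(D\mu_j)^{-1/2}e^{\mathrm i\vartheta_j}$, with independent uniform phases $\vartheta_j$. Let $S$ have top block $-w\bar w'$ and zeros below. As $\bar w'M_1^{-1}w=1$, the Hermitian matrix $G=M_1-w\bar w'$ is positive semidefinite and singular. So $(\M+S)'(\M+S)=\bar GG$ is a singular product of two positive semidefinite matrices, and has the required eigenvalues. Moreover $\tr\bar S'\tilde S=|\bar w'\tilde w|^2$. Let $g$ be standard normal in $\mathbb R^2$. Linearising the square and using $\E e^{y\cos\vartheta}\le e^{y^2/4}$,
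\[
\E e^{|\bar w'\tilde w|^2}=\E\exp\Big(\sqrt2\,\|g\|\sum|w_j|^2\cos\vartheta_j\Big)
\le\E\exp\Big(\tfrac12\|g\|^2\sum|w_j|^4\Big)=(1-1/D)^{-1}.
\]

Suppose next that $D=(d-1)\sum\kappa_j^{-2}$, so that $d\ge2$. Let $w_j=\pm(\kappa_j\sum_l\kappa_l^{-2})^{-1/2}$, with independent fair signs, and let $e$ be uniform on the unit sphere of $\mathbb R^{d-1}$. Let $S$ have zero top block and bottom block $\mathrm i\,ew'$. Then $(\M+S)'(\M+S)=M_1^2-ww'$, which is positive semidefinite and singular because $w'M_1^{-2}w=1$. Here $\tr\bar S'\tilde S=(e'\tilde e)(w'\tilde w)$. With $g$ a standard normal scalar,
\[
\E\exp\{(e'\tilde e)(w'\tilde w)\}\le\E\exp\frac{(w'\tilde w)^2}{2(d-1)}
=\E\prod_j\cosh\frac{gw_j^2}{\sqrt{d-1}}\le\E\exp\frac{g^2}{2D}=(1-1/D)^{-1/2}.
\]
In both cases \eqref{eq:cs} gives the result. \qed

\subsection{Proof of Theorem \ref{thm:feas}}\label{app:feas}

The $\tk_j$ are the roots of $\det(\Xi'\Xi-xR'R/N)=0$, where $R=(R_W,e)$ is an $N\times p$ standard normal matrix independent of $\Xi$. By rotation invariance of $R$, they can be simulated from $\hk$. So $\bar\pi$ bounds the power of tests based on them.

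Let $\tilde t_1\ge\dots\ge\tilde t_m$ be the corresponding roots for $(\Xi_W,R_W)$. By the Courant-Fischer theorem, $\tk_j\ge\tilde t_j\ge\tk_{j+1}$. Under $H_0$, condition on $(\Xi_W,R_W)$, and change basis in the first $m$ columns so that $R_W'R_W=NI_m$ and $\Xi_W'\Xi_W=\operatorname{diag}(\tilde t)$. Let $z_j$ and $e_j$ be the coordinates of $z$ and $e$ along the normalised columns of $\Xi_W$ and $R_W$. Let $Q\sim\chi^2_d$ and $\tilde Q\sim\chi^2_{N-m}$ be the residual sums of squares. For $0\le x<\tilde t_m$, the Schur complement in $\Xi'\Xi-xR'R/N$ is
\[
\|z\|^2-\frac{x\|e\|^2}N-\sum_j\frac{(\tilde t_j^{1/2}z_j-xe_j/\sqrt N)^2}{\tilde t_j-x}
=Q-x\Big\{\frac{\tilde Q}N+\sum_j\frac{(z_j-(\tilde t_j/N)^{1/2}e_j)^2}{\tilde t_j-x}\Big\}.
\]
The conditional survival function of $\tk_p$ is thus $H_N(x;\tilde t)$. The identity
\begin{equation}\label{eq:w}
\frac{1+w_j/N}{w_j-x}=\frac1N+\frac{1+x/N}{w_j-x}
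\end{equation}
shows that $H_N$ is nondecreasing in each $w_j$, and that it converges to a continuous survival function as $w_m\to\infty$. The proof of Theorem \ref{thm:size} now gives size exactly $\alpha$.

Finally, assume (A), (B) and $k^2/N\to0$. Choose $\delta=o(d^{-1/2})$ with $\sqrt{p/N}+d/N=o(\delta)$. In operator norm $\|R'R/N-I_p\|=O_P(\sqrt{p/N})$, so with probability tending to one all ratios $\tk_j/\hk_j$ lie in $[e^{-\delta},e^\delta]$. By \eqref{eq:w}, the threshold for $Q$ in $H_N(x;w)$ is
\[
x\,\frac{\tilde Q+\sum_j\zeta_j^2}N+\Big(1+\frac xN\Big)\sum_j\frac{x\zeta_j^2}{w_j-x}.
\]
For $x=O(d)$, the factors $(\tilde Q+\sum_j\zeta_j^2)/N$ and $1+x/N$ are both $1+o_P(\delta)$. Multiplying a threshold by such a factor changes a $\chi^2_d$ tail probability by $o(1)$. Hence, uniformly in $0\le x\le\bar x+K\sqrt d$,
\[
H(e^\delta x;\hk_1,\dots,\hk_m)-o_P(1)\le H_N(x;\tk_1,\dots,\tk_m)\le H(e^{-\delta}x;\hk_1,\dots,\hk_m)+o_P(1).
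\]
By Lemma \ref{lem:H} and Proposition \ref{prop:lr}, the middle term equals $\P_0(\hk_p>x)+o_P(1)$. Since $\tk_p=\hk_p\{1+o_P(d^{-1/2})\}$, the power calculation in Appendix \ref{app:main} applies to $\phi_f^*$. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Capitaine, M. (2014): ``Exact separation phenomenon for the eigenvalues of large information-plus-noise type matrices, and an application to spiked models,'' \emph{Indiana University Mathematics Journal}, 63.
\item Dharmawansa, P., I. M. Johnstone and A. Onatski (2014): ``Local asymptotic normality of the spectrum of high-dimensional spiked F-ratios,'' arXiv:1411.3875.
\item Gordon, Y. (1988): ``On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$,'' in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Mathematics 1317.
\item Guggenberger, P., F. Kleibergen and S. Mavroeidis (2019): ``A more powerful subvector Anderson Rubin test in linear instrumental variables regression,'' \emph{Quantitative Economics}, 10, 487--526.
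\item Guggenberger, P., F. Kleibergen, S. Mavroeidis and L. Chen (2012): ``On the asymptotic sizes of subset Anderson-Rubin and Lagrange multiplier tests in linear instrumental variables regression,'' \emph{Econometrica}, 80.
\item Hoekstra, J. and F. Windmeijer (2026): ``Best feasible conditional critical values for a more powerful subvector Anderson-Rubin test,'' arXiv:2601.17843.
\item Hu, X., Z. Song and X. Wu (2026): ``Least singular values of Gaussian matrices with deterministic shifts,'' arXiv:2610.27008.
\item Imhof, J. P. (1961): ``Computing the distribution of quadratic forms in normal variables,'' \emph{Biometrika}, 48.
\item Johnstone, I. M. and A. Onatski (2020): ``Testing in high-dimensional spiked models,'' \emph{Annals of Statistics}, 48.
\item Kleibergen, F. (2007): ``Generalizing weak instrument robust IV statistics towards multiple parameters, unrestricted covariance matrices and identification statistics,'' \emph{Journal of Econometrics}, 139.
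\item Kleibergen, F. (2021): ``Efficient size correct subset inference in homoskedastic linear instrumental variables regression,'' \emph{Journal of Econometrics}, 221.
\item Londschien, M. (2025): ``The exact distribution of the conditional likelihood-ratio test in instrumental variables regression,'' arXiv preprint.
\item Matsuda, T. (2026): ``Stochastic monotonicity of noncentral Wishart eigenvalues,'' arXiv:2612.44485.
\item Moreira, M. J. (2003): ``A conditional likelihood ratio test for structural models,'' \emph{Econometrica}, 71.
\item Muirhead, R. J. (1978): ``Latent roots and matrix variates: a review of some asymptotic results,'' \emph{Annals of Statistics}, 6.
\item Perry, A., A. S. Wein, A. S. Bandeira and A. Moitra (2018): ``Optimality and sub-optimality of PCA I: spiked random matrix models,'' \emph{Annals of Statistics}, 46.
\item Thrampoulidis, C., S. Oymak and B. Hassibi (2015): ``The Gaussian min-max theorem in the presence of convexity,'' arXiv preprint.
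\end{list}

\end{document}
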